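\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Res}{Res}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\OO{\mathcal O}
\def\X{\boldsymbol X}
\def\F{\mathcal F}

\begin{document}

\title[Lam\'e connections and $P_{VI}$ by residues]{Lam\'e connections and Painlev\'e VI equation: a proof by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an irreducible logarithmic $\mathrm{sl}(2,\C)$-connection with one pole on the curve $y^2=x(x-1)(x-t)$, and deform it isomonodromically. Loray proved that the Tu invariant of the underlying bundle solves the Painlev\'e VI equation. We give a short proof which never leaves the Legendre family. The bundle splits into two line bundles, and we compute their curvature in two ways. The two answers are the two sides of the equation.
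\end{abstract}

\maketitle
\tableofcontents

\section*{Motivations}

On an elliptic curve, a general rank $2$ bundle with trivial determinant is described by a pair of opposite points $\pm P$. An isomonodromic deformation over the Legendre family therefore sets a point $P(t)$ in motion. Now R.~Fuchs observed that Painlev\'e VI is an equation for a moving point on this same family (see \cite{Fuchs} and \cite[Theorem 1.1]{Manin}). When its four parameters equal $\kappa$, it can be written
\begin{equation}\label{E:Fuchs}
\left(t(t-1)\frac{d^2}{dt^2}+(2t-1)\frac{d}{dt}+\frac14\right)\int_\infty^{P}\frac{dx}{y}
=\frac{4\kappa^2}{t(t-1)}\,y(2P).
\end{equation}
By a theorem of Loray \cite{Loray}, this is how $P$ moves when the connection has a single pole. One is led to ask: {\it can both sides of (\ref{E:Fuchs}) be read directly on the connection?}

They can. The diagonal part of the connection has a curvature which depends only on $P(t)$, and this is the left-hand side. The two off-diagonal entries vanish at $\mp2P$, and their exterior product gives the right-hand side. Flatness says that the two agree. Formula (\ref{E:Fuchs}) is only a guide and will not be used, since the computation yields the usual rational form of the equation.

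\section{Result}

Let $X_t$ be the projective curve $y^2=x(x-1)(x-t)$, $t\neq0,1$. Its origin is the point $\omega_\infty$ at infinity, and its points of order two are $\omega_i=(i,0)$, $i=0,1,t$. A {\bf Lam\'e connection} is a trace free logarithmic connection on a rank $2$ bundle over $X_t$, with no pole outside $\omega_\infty$. Its {\bf exponent} is $\vartheta$ if the residue has eigenvalues $\pm\frac\vartheta2$. It is {\bf irreducible} if no line subbundle is invariant.

For $P\in X_t$, put $L_P=\OO([P]-[\omega_\infty])$. By Atiyah's classification \cite{Atiyah,Tu}, any semistable rank $2$ bundle $V$ with trivial determinant, decomposable or not, is an extension
\begin{equation}\label{E:Extension}
0\to L_P\to V\to L_{-P}\to0
\end{equation}
with $P$ unique up to sign. Its {\bf Tu invariant} is $\lambda(V)=x(P)\in\P^1$.

Let $T$ be the universal cover of $\P^1\setminus\{0,1,\infty\}$, let $\X\to T$ be the family of the curves $X_t$, and let $D\subset\X$ be the curve at infinity. The {\bf isomonodromic deformation} of a Lam\'e connection on $X_{t_0}$ is its extension to a flat connection
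$$\nabla:E\to E\otimes\Omega^1_{\X}(\log D),$$
regarded as the family of its restrictions $(E_t,\nabla_t)$ to the fibres.

\begin{thm}[Loray {\cite[Theorem 1]{Loray}}]\label{T:Main}
Along the isomonodromic deformation of an irreducible Lam\'e connection with exponent $\vartheta$, every bundle $E_t$ is semistable. The function $\lambda(t)=\lambda(E_t)$ is meromorphic on $T$, is not identically $0$, $1$, $t$ or $\infty$, and satisfies the Painlev\'e VI equation
\begin{equation}\label{E:PVI}
\begin{split}
\lambda''={}&\frac12\left(\frac1\lambda+\frac1{\lambda-1}+\frac1{\lambda-t}\right)\lambda'^2
-\left(\frac1t+\frac1{t-1}+\frac1{\lambda-t}\right)\lambda'\\
&+\frac{\lambda(\lambda-1)(\lambda-t)}{2t^2(t-1)^2}
\biggl(\kappa_\infty^2-\kappa_0^2\frac{t}{\lambda^2}+\kappa_1^2\frac{t-1}{(\lambda-1)^2}\\
&\hspace{5.5cm}+(1-\kappa_t^2)\frac{t(t-1)}{(\lambda-t)^2}\biggr)
\end{split}
\end{equation}
with $\kappa_0=\kappa_1=\kappa_t=\kappa_\infty=\frac\vartheta4$.
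\end{thm}

No genericity is assumed: the pole may be resonant or apparent.

The proof in \cite{Loray} goes through the Riemann sphere. The connection is pushed down to $\P^1$ by the Riemann--Hilbert correspondence, with a separate discussion of resonant exponents. The isomonodromy theorem for four poles gives a first solution of Painlev\'e VI. The bundle $E_t$ is then recovered by birational geometry, and $\lambda$ is identified with an Okamoto transform of that solution.

The closest arguments to ours are those on the torus, due to Levin and Olshanetsky \cite{LO} and, in a concise form, to Takasaki \cite[\S2]{Takasaki}; see also Kawai \cite{Kawai}. We take from them the separation of the connection into diagonal and off-diagonal parts, which goes back to Krichever's Lax matrix \cite{Krichever}. In \cite{LO,Takasaki} the bundle is split from the outset, with $2P\ne0$, and a Lax pair is written in theta functions. In \cite{Takasaki} its compatibility is deduced from functional equations and a heat equation. To get Theorem \ref{T:Main} in this way, one must also rule out deformations which remain among the special bundles, and return to (\ref{E:PVI}) by the transcendental change of variables of \cite[Theorem 1.4]{Manin}.

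Our proof needs no descent, no Okamoto symmetry, no theta functions, no change of variables, and no previous result on Painlev\'e VI. The off-diagonal entries are never written down. One residue formula (Lemma \ref{L:Residue}) both rules out the special bundles and computes the exterior product of these entries. Three linear equations determine the diagonal part. The textbook facts we use are listed in section \ref{S:Background}.

Some further ideas have earlier sources. The degree count of Step 1 below is standard, and is also used in \cite[\S3]{Loray}. Lemma \ref{L:Residue} is an explicit form of the Kodaira--Spencer class of the Legendre family. Playing this class against a second fundamental form, as in Step 3, is the method of \cite{BHH}; see also \cite{Heu}, and \cite{Komyo} for a derivation of Painlev\'e VI from Kodaira--Spencer theory in genus $0$. Differentials of the third kind with poles at $\pm P$ are applied to Painlev\'e VI in \cite{DS}.

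The diagonal computation alone also gives the known rank one case.

\begin{cor}[see \cite{Hitchin} and {\cite[\S1]{Loray}}]\label{C:RankOne}
Let a line bundle on $\X$ carry a flat holomorphic connection and restrict to $L_{P(t)}$ on $X_t$, with $2P\not\equiv0$. Then $x(P(t))$ solves (\ref{E:PVI}) with all $\kappa_i=0$.
\end{cor}

\section{Our main construction: splitting the connection}\label{S:Construction}

The meromorphic $1$-forms on $\X$ which restrict to $dx/y$ on the fibres are the forms
\begin{equation}\label{E:Eta}
\eta=\frac{dx-h\,dt}{y}
\end{equation}
with $h$ a meromorphic function. Because the branch point $x=t$ moves, such a form must have a pole.

\begin{lem}\label{L:Residue}
Let $\eta$ be a form (\ref{E:Eta}) defined near a fibre $X_t$. Assume that it is holomorphic at all points of $X_t$, except perhaps at one point $Q\notin\{\omega_0,\omega_1,\omega_t,\omega_\infty\}$. Then, on $X_t$,
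$$\Res_Q\frac{h\,dx}{y^2}=-\frac{2}{t(t-1)}.$$
In particular, $\eta$ cannot be holomorphic at every point of $X_t$.
\end{lem}

\begin{proof}
We have $h\,dt=dx-y\eta$. So $h$ is holomorphic on $X_t\setminus\{Q,\omega_\infty\}$, and has a pole of order at most $3$ at $\omega_\infty$. Pulling this identity back by the sections $\omega_0,\omega_1,\omega_t$, along which $y=0$ and $x=0,1,t$, we get
$$h(\omega_0)=h(\omega_1)=0,\qquad h(\omega_t)=1.$$
The form $dx/y^2$ has a triple zero at $\omega_\infty$ and simple poles at $\omega_0,\omega_1,\omega_t$. Hence the only pole of $h\,dx/y^2$ other than $Q$ is $\omega_t$, with residue $\frac{2}{t(t-1)}$. The residues add up to zero.
\end{proof}

Now let $(E,\nabla)$ be as in Theorem \ref{T:Main}. Then $\det E$ is trivial, and each $(E_t,\nabla_t)$ is irreducible with exponent $\vartheta$ (section \ref{SS:Constancy}). If $P$ is a holomorphic section of $\X$ over a disc $U\subset T$, we write $[P]$ for its image and $L_P=\OO([P]-D)$. We shrink $U$ whenever it is convenient.

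\medskip
{\bf Step 1: every $E_t$ is semistable.}
For a line subbundle $L\subset E_t$, the connection induces an $\OO$-linear map
$$L\to(E_t/L)\otimes\Omega^1_{X_t}([\omega_\infty]),$$
the second fundamental form. It is nonzero by irreducibility, and it is a section of a line bundle of degree $1-2\deg L$. Thus $\deg L\le0$.

\medskip
{\bf Step 2: the map $\lambda:T\to\P^1$ is holomorphic, and $L_P$ is a subbundle of $E$ for any local section $P$ with $x(P)=\lambda$.}
On one fibre, (\ref{E:Extension}) shows that $E_t([\omega_\infty])$ is an extension of $\OO([-P])$ by $\OO([P])$. So its space of sections has dimension $2$, and the determinant of a basis has zero divisor $[P]+[-P]$. By Grauert's theorem, near any fibre there are sections $v_1,v_2$ of $E(D)$ which give such a basis for each $t$. Their determinant is a section of $\OO(2D)$, so
$$v_1\wedge v_2=a_1(t)x-a_0(t)$$
with $a_0,a_1$ holomorphic and without common zero. We get $\lambda=a_0/a_1$.

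If $x(P)=\lambda$, then $v_1$ and $v_2$ are dependent along $[P]$. Some combination $c_1(t)v_1+c_2(t)v_2$, with $c_1,c_2$ holomorphic and without common zero, therefore vanishes along $[P]$. It defines a morphism $L_P\to E$ which is nonzero on each fibre. This morphism vanishes nowhere, since a zero would produce a subbundle of positive degree in some $E_t$.

\medskip
{\bf Step 3: $\lambda$ is not identically $0$, $1$, $t$ or $\infty$.}
For $P$ as in Step 2, let $\beta$ be the second fundamental form of $L_P\subset E$ on the total space. It is a section of $L_P^{-2}\otimes\Omega^1_{\X}(\log D)$. Its restriction to the fibres is $b\,dx/y$, where $b$ is a holomorphic section of $L_P^{-2}(D)$ which is nonzero on each fibre. On a fibre, this line bundle is isomorphic to $\OO([-2P])$, of degree one. Consequently, as a meromorphic section of $L_P^{-2}$,
\begin{equation}\label{E:Divisor}
\operatorname{div}(b)=[-2P]-D.
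\end{equation}
The quotient $\eta=\beta/b$ is then a scalar form of type (\ref{E:Eta}). Since $\beta$ has at most a simple pole along $D$, the form $\eta$ is holomorphic outside $[-2P]$.

Suppose that $\lambda\equiv i$ for some $i\in\{0,1,t,\infty\}$, and take $P=\omega_i$. By (\ref{E:Divisor}), $b$ has neither zero nor pole, so $\eta$ is logarithmic along $D$. Its residue is that of $dx/y$, namely zero. Thus $\eta$ is holomorphic everywhere, against Lemma \ref{L:Residue}.

\medskip
{\bf Step 4: the splitting.}
We can now choose a disc $U$ on which $\lambda$ avoids $0,1,t,\infty$, and a section
$$P=(\lambda,\mu),\qquad \mu^2=\lambda(\lambda-1)(\lambda-t)\neq0.$$
By Step 2, both $L_P$ and $L_{-P}$ are subbundles of $E$. They are not isomorphic on any fibre. So on each fibre $L_P\to E/L_{-P}$ is a nonzero map between line bundles of degree $0$, hence an isomorphism. Over $U$ we can therefore write
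$$E=L_P\oplus L_{-P},\qquad
\nabla=\begin{pmatrix}\nabla_+&\beta_-\\ \beta_+&\nabla_-\end{pmatrix},$$
where $\nabla_\pm$ is a logarithmic connection on $L_{\pm P}$, and $\beta_\pm$ is the form attached to $\pm P$ in Step 3.

Let $e_\pm$ be the meromorphic section of $L_{\pm P}$ given by the function $1$. It has divisor $[\pm P]-D$. Write $\nabla_\pm e_\pm=\alpha_\pm e_\pm$. The $1$-form $\alpha_\pm$ has logarithmic poles along $[\pm P]$ and $D$ only, with respective residues $1$ and $\Res_D\nabla_\pm-1$. The residue theorem on the fibres gives
\begin{equation}\label{E:DiagonalResidue}
\Res_D\nabla_+=\Res_D\nabla_-=0.
\end{equation}
Thus $\alpha=\alpha_+-\alpha_-$ has residues $\pm1$ along $[\pm P]$ and no other pole. The diagonal entries of the flatness condition are $d\alpha_\pm=\pm\beta_+\wedge\beta_-$, whence
\begin{equation}\label{E:Flat}
d\alpha=2\,\beta_+\wedge\beta_-.
\end{equation}
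The product is a scalar form, because $\beta_+$ and $\beta_-$ take values in dual line bundles.

\section{Computing the curvature}\label{S:Curvature}

We evaluate each side of (\ref{E:Flat}) in terms of $P=(\lambda,\mu)$. Put
$$S=\frac1\lambda+\frac1{\lambda-1}+\frac1{\lambda-t}$$
and
$$\F=\frac{t(t-1)}{\mu}\left(\lambda''-\frac S2\lambda'^2
+\Bigl(\frac1t+\frac1{t-1}+\frac1{\lambda-t}\Bigr)\lambda'\right)-\frac{\mu}{2(\lambda-t)^2}.$$
Note that the $2$-form $dx\wedge dt/y$ has neither zero nor pole on $\X$.

\subsection{The diagonal part}

\begin{prop}\label{P:Diagonal}
Let $P=(\lambda,\mu)$ be any section over $U$ which avoids the four points $\omega_i$. Let $\alpha$ be a logarithmic $1$-form over $U$ with residues $\pm1$ along $[\pm P]$ and no other pole. Then
$$d\alpha=\F\,\frac{dx\wedge dt}{y}.$$
\end{prop}

\begin{proof}
On a fibre, $\alpha$ has the same poles and residues as $\frac{\mu}{x-\lambda}\frac{dx}y$, so it differs from this form by some $p(t)\frac{dx}y$. On the total space we thus have
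\begin{equation}\label{E:Alpha}
y\alpha=\mu\,\frac{dx-\lambda'dt}{x-\lambda}+p\,dx+R\,dt
\end{equation}
for a meromorphic function $R$. Both $y\alpha$ and $\mu\,d\log(x-\lambda)$ are logarithmic with residue $\mu$ along $[\pm P]$, so $R$ is holomorphic outside $D$. Along $D$, its pole has order at most $3$. Therefore
$$R=r(t)x+s(t)+u(t)y.$$
As in Lemma \ref{L:Residue}, pull (\ref{E:Alpha}) back by the sections $\omega_0,\omega_1,\omega_t$:
$$\frac{\mu\lambda'}{\lambda}+s=0,\qquad
\frac{\mu\lambda'}{\lambda-1}+r+s=0,\qquad
\frac{\mu(\lambda'-1)}{\lambda-t}+p+rt+s=0.$$
Since $\mu^2=\lambda(\lambda-1)(\lambda-t)$, these equations give
$$r=-\frac{(\lambda-t)\lambda'}{\mu},\qquad
p=\frac{\mu}{\lambda-t}-\frac{t(t-1)\lambda'}{\mu}.$$

The residues of $\alpha$ are constant, so $d\alpha$ is holomorphic. As the fibres are compact, $d\alpha=K(t)\,dx\wedge dt/y$, and we may read $K$ at infinity. There $y\sim x^{3/2}$, and expanding (\ref{E:Alpha}) in the local coordinate $x^{-1/2}$ gives
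$$\alpha=\bigl(p\,x^{-3/2}+\cdots\bigr)dx+\bigl(u+r\,x^{-1/2}+\cdots\bigr)dt.$$
Hence
$$K=-p'-\frac r2
=\left(\frac{t(t-1)\lambda'}{\mu}\right)'-\left(\frac{\mu}{\lambda-t}\right)'+\frac{(\lambda-t)\lambda'}{2\mu}.$$
From $2\mu'/\mu=S\lambda'-\frac1{\lambda-t}$ we get
\begin{align*}
\left(\frac{t(t-1)\lambda'}{\mu}\right)'&=\frac{t(t-1)}{\mu}
\left(\lambda''-\frac S2\lambda'^2+\Bigl(\frac1t+\frac1{t-1}+\frac1{2(\lambda-t)}\Bigr)\lambda'\right),\\
\left(\frac{\mu}{\lambda-t}\right)'&=\frac{(\lambda-t)\lambda'}{2\mu}
-\frac{t(t-1)\lambda'}{2\mu(\lambda-t)}+\frac{\mu}{2(\lambda-t)^2},
\end{align*}
and so $K=\F$.
\end{proof}

\subsection{The off-diagonal part}

\begin{prop}\label{P:OffDiagonal}
For the section $P$ of Step 4, we have
$$\F=\frac{\vartheta^2}{4t(t-1)}\,y(2P).$$
\end{prop}

\begin{proof}
By (\ref{E:Flat}) and Proposition \ref{P:Diagonal},
\begin{equation}\label{E:Compare}
\F\,\frac{dx\wedge dt}{y}=2\,\beta_+\wedge\beta_-.
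\end{equation}
Fix $t\in U$. Since $2P\ne\omega_\infty$, we can write $2P=(\xi,\nu)$. Following Step 3, write
$$\beta_\pm=b_\pm\eta_\pm,\qquad \eta_\pm=\frac{dx-h_\pm\,dt}{y}.$$
Here $b_\pm$ vanishes at $\mp2P$, and $\eta_\pm$ is holomorphic at all other points of $X_t$.

If $\nu=0$, then $b_+$ and $b_-$ vanish at the same point $2P=-2P$. At this point both $\beta_\pm$ are multiples of $dt$, so (\ref{E:Compare}) gives $\F=0$, as claimed.

Assume $\nu\neq0$. By (\ref{E:Divisor}), the function $b_+b_-$ on $X_t$ equals $C(x-\xi)$ for a constant $C$. By (\ref{E:DiagonalResidue}), the residue of $\nabla$ is antidiagonal, so the residues of $\beta_+$ and $\beta_-$ have product $\vartheta^2/4$. In the coordinate $z=x^{-1/2}$ at infinity,
$$b_+b_-\left(\frac{dx}y\right)^2\sim 4C\left(\frac{dz}{z}\right)^2.$$
Thus $C=\vartheta^2/16$. Since $\eta_+\wedge\eta_-=(h_+-h_-)\,dx\wedge dt/y^2$, equation (\ref{E:Compare}) gives, on $X_t$,
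$$\F\,\frac{dx}{(x-\xi)y}=\frac{\vartheta^2}{8}\,(h_+-h_-)\frac{dx}{y^2}.$$
Take residues at $-2P=(\xi,-\nu)$. There $h_-$ is holomorphic, and Lemma \ref{L:Residue} applies to $\eta_+$. We obtain
$$-\frac{\F}{\nu}=-\frac{\vartheta^2}{8}\cdot\frac{2}{t(t-1)},$$
which is the required formula.
\end{proof}

\section{Proof of Theorem \ref{T:Main}}

Steps 1 to 3 prove everything except equation (\ref{E:PVI}). As $\lambda$ is meromorphic and $T$ is connected, it is enough to check the equation on the disc $U$ of Step 4. There, Proposition \ref{P:OffDiagonal} and the duplication formula (\ref{E:Duplication}) give
$$\F=\Bigl(\frac\vartheta4\Bigr)^2\frac{\mu}{2t(t-1)}
\left(1-\frac t{\lambda^2}+\frac{t-1}{(\lambda-1)^2}-\frac{t(t-1)}{(\lambda-t)^2}\right).$$
Insert the definition of $\F$, multiply by $\frac{\mu}{t(t-1)}$, and replace $\mu^2$ by $\lambda(\lambda-1)(\lambda-t)$. The result is (\ref{E:PVI}) with all $\kappa_i=\frac\vartheta4$.\qed

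\begin{proof}[Proof of Corollary \ref{C:RankOne}]
Call the line bundle $L$. By Grauert's theorem applied to $L(D)$, the section $P$ is holomorphic and, locally over $T$, $L$ has a meromorphic section with divisor $[P]-D$. Its connection form $\alpha_+$ is closed. Apply Proposition \ref{P:Diagonal} to $\alpha_+-\sigma^*\alpha_+$, where $\sigma(x,y)=(x,-y)$. We get $\F=0$, which is (\ref{E:PVI}) with all $\kappa_i=0$.
\end{proof}

\section{Logarithmic connections and elliptic curves}\label{S:Background}

We collect the standard facts used above. For connections, see \cite{Deligne}.

\subsection{Logarithmic forms and flatness}
Near a section of $\X\to T$, given by $z=0$ in local coordinates $(z,t)$, a $1$-form is {\bf logarithmic} if it reads $f\frac{dz}z+g\,dt$ with $f,g$ holomorphic. Its residue $f(0,t)$ can be computed on the fibres. The form is holomorphic if the residue vanishes, and its differential is holomorphic if the residue is constant. A connection written in a meromorphic frame as $\nabla e_i=\sum_j\gamma_{ij}e_j$ is {\bf flat} if $d\gamma_{ik}=\sum_j\gamma_{ij}\wedge\gamma_{jk}$.

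\subsection{Exponent, trace and irreducibility}\label{SS:Constancy}
The eigenvalues of the residue of a flat logarithmic connection are constant along $D$. Since $T$ is contractible, each inclusion $X_t\setminus\{\omega_\infty\}\subset\X\setminus D$ is a homotopy equivalence, so all the $\nabla_t$ have the same monodromy. In particular, the flat connection on $\det E$ has no pole and no monodromy, and it trivializes $\det E$.

A logarithmic connection on a curve is reducible exactly when its monodromy is. Indeed, a line stable under monodromy defines an invariant line subbundle away from the pole. Near the pole it is spanned by a single-valued section $z^av$, with $v$ horizontal and $a\in\C$. This section has moderate growth, so it is meromorphic and the subbundle extends. The converse is clear. Thus irreducibility does not depend on $t$.

\subsection{Grauert's theorem}
Let $V$ be a holomorphic vector bundle on $\X$ such that $\dim H^0(X_t,V_t)$ is constant. Then, locally over $T$, there are holomorphic sections of $V$ which restrict to a basis of every $H^0(X_t,V_t)$ (see \cite[Chapter 10, \S5]{GR}).

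\subsection{Duplication}
On a fixed curve $X_t$, the double of $P=(\lambda,\mu)$ satisfies
$$4x(2P)=\frac{(\lambda^2-t)^2}{\mu^2}
=\lambda+1+t+\frac t\lambda-\frac{t-1}{\lambda-1}+\frac{t(t-1)}{\lambda-t},$$
and doubling pulls $dx/y$ back to $2\,dx/y$ (see \cite[III.2.3 and III.5.3]{Silverman}). Hence $y(2P)=\frac\mu2\frac{d}{d\lambda}x(2P)$, that is,
\begin{equation}\label{E:Duplication}
y(2P)=\frac\mu8\left(1-\frac t{\lambda^2}+\frac{t-1}{(\lambda-1)^2}-\frac{t(t-1)}{(\lambda-t)^2}\right).
\end{equation}

\end{document}
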